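\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\Cov}{\operatorname{Cov}}
\newcommand{\tr}{\operatorname{tr}}

\begin{document}

\title{Half-turn symmetric alternating sign matrices with a twist}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider half-turn symmetric square ice with an arbitrary weight attached to the height at the center, and express its state sum through two determinants. This gives formulas (\ref{Main1})--(\ref{Main3}), which enumerate the half-turn symmetric alternating sign matrices of every order jointly by the inversions, the entries $-1$, the boundary entries $1$, the central height and the central entry. They contain the refined enumeration of Stroganov~\cite{Str}, and they prove the two factorizations (\ref{Rob1}) and (\ref{Rob2}) conjectured by Robbins~\cite{Rob}. We also find the limit law of the central height for even order $2n$ and all positive weights. For the uniform measure it is Gaussian, with variance $\frac{3}{2\pi^2}\log n+O(1)$.
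\end{abstract}

\newpage

\begin{center}{\bf 1. Half-turn symmetric square ice and Izergin-Korepin determinant}
\end{center}

Take an alternating sign matrix $M$, that is, a square matrix with entries $0,\pm1$ whose nonzero entries alternate in sign and add up to $1$ in each row and column. These matrices are the states of the six-vertex model with domain wall boundary~\cite{Kor}, and we describe the weights directly in terms of the entries.

A zero entry is of \emph{type $b$} if the sum of the entries above it equals the sum of the entries to its left, and of \emph{type $a$} otherwise. There are $2\nu$ zeros of type $b$, where $\nu$ is the inversion number of $M$. In a row with parameter $u$ and a column with parameter $v$, an entry $1$ has weight $1$, while the two kinds of zeros and an entry $-1$ have the weights
\begin{equation}\label{weights}
\begin{gathered}
a=u+v,\qquad b=qu+q^{-1}v,\\
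c^2=a^2+b^2-(q+q^{-1})ab=-(q-q^{-1})^2uv .
\end{gathered}
\end{equation}
Here $q$ is generic. We write $a_{ij}=a(u_i,v_j)$, and similarly $b_{ij}$ and $c_{ij}$. The state sum over the matrices of order $n$ is Izergin's determinant~\cite{Iz}
\begin{equation}\label{IK}
Z_n=\frac{\prod_{i,j}a_{ij}b_{ij}}{\prod_{i<j}(u_i-u_j)(v_i-v_j)}\,
\det\Bigl(\frac1{a_{ij}b_{ij}}\Bigr).
\end{equation}
It is a homogeneous polynomial of total degree $n(n-1)$, and of degree at most $n-1$ in each variable.

We use one standard consequence of the Yang-Baxter equation~\cite{Kor,Kup}: \emph{the state sum over the first $k$ rows, with prescribed column sums, is symmetric in the parameters of these rows}. The same holds for columns. The usual normalization gives weight $c$ to both $1$ and $-1$. It differs from ours by $\prod c_{ij}^{M_{ij}}$, which depends only on the row and column sums and is symmetric in the row parameters.

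Now let $M$ be half-turn symmetric, of order $N=2n$ or $N=2n+1$. Give its rows the parameters $u_1,\dots,u_n,u_n,\dots,u_1$, with $u_0$ inserted in the middle if $N$ is odd, and treat the columns in the same way. The half-turn preserves the types of the zeros. We take one weight (\ref{weights}) for each pair of cells exchanged by it. The central entry of a matrix of odd order equals $\pm1$ and gets no weight. Finally we multiply by a \emph{twist} $\theta^h$, where the \emph{central height} $h$ is the sum of the entries in the upper right $n\times n$ corner. Denote the state sums by $Z^{HT}_{2n}$ and $Z^{\pm}_{2n+1}$, the sign being that of the central entry.

The column sums of the first $n$ rows determine $h$ and, for odd $N$, the middle row and its weight. The row sums of the first $n$ columns play the same role for the columns. Therefore \emph{these state sums are symmetric in $u_1,\dots,u_n$ and in $v_1,\dots,v_n$, for every $\theta$.}

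Let $\rho$ be the number of zeros preceding the $1$ in the first row, and $\lambda$ the number of zeros preceding the $1$ in the first column. For a half-turn symmetric matrix let $\mu$ be the number of pairs of non-central entries $-1$. Our object is the polynomial
\begin{equation}\label{Hdef}
H_N(y,z)=\sum_M s^{\nu}x^{\mu}\theta^{h}y^{\rho}z^{\lambda},
\end{equation}
summed over the half-turn symmetric matrices of order $N$. For odd $N$ we split it into $H_N^+$ and $H_N^-$ according to the central entry. We also put
\[
A_n(y,z)=\sum_M s^{2\nu}x^{m}y^{\rho}z^{\lambda},
\]
where the sum is over all alternating sign matrices of order $n$ and $m$ is the number of entries $-1$. Omitted arguments mean $y=z=1$, and $A_0=H_0=1$.

Kuperberg~\cite{Kup} factorized $Z^{HT}_{2n}$ for $\theta=\pm1$. Stroganov~\cite{Str} found a recurrence for the two factors at the ice point and used it to compute $H_{2n}(y,1)$ for $s=x=\theta=1$. Razumov and Stroganov~\cite{RS} expressed the state sums of odd order, for $\theta=1$, through Kuperberg's factors. They made the refined enumeration explicit for $x=1$ and noted that the required polynomials were not known for general $x$. Robbins~\cite{Rob} had conjectured that for general $x$ the two factors enumerate descending and cyclically symmetric plane partitions. The first factor was identified by Behrend, Di Francesco and Zinn-Justin~\cite{BDZ}. We have not found a proof for the second one in the literature.

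In this paper we compute (\ref{Hdef}) for all $N$ with all five variables free. We then apply the result to the conjectures of Robbins and to the fluctuations of $h$.

\begin{center}{\bf 2. Twisted companion of the determinant}
\end{center}

Together with $Z_n$ we consider
\begin{equation}\label{W}
\begin{split}
W_n&=\prod_{i,j}a_{ij}\cdot\frac{\det(1/b_{ij}+\theta/a_{ij})}{\det(1/b_{ij})}\\
&=\frac{\prod_{i,j}a_{ij}b_{ij}}{\prod_{i<j}(u_i-u_j)(v_i-v_j)}\,
\det\Bigl(\frac1{b_{ij}}+\frac{\theta}{a_{ij}}\Bigr),
\end{split}
\end{equation}
the two expressions being equal by Cauchy's determinant. We set $Z_0=W_0=1$. For $\theta=1$ this is the companion used in~\cite{Kup,Str}. With $\theta$ free it is known in the theory of symmetric functions~\cite{War,BWZ}. In~\cite{BWZ} it is related to half-turn symmetric matrices at Kuperberg's value of the parameter.

The function $W_n$ is a homogeneous polynomial of total degree $n^2$. It is symmetric in each set of variables and has degree at most $n$ in each variable. Since $a-qb=(1-q^2)u$, we have
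\begin{equation}\label{Wq}
W_n\big|_{\theta=-q}=Z_n\prod_i(a_{ii}-qb_{ii}).
\end{equation}

Put $\Pi_a=\prod_{j=2}^na_{1j}a_{j1}$ and $\Pi_b=\prod_{j=2}^nb_{1j}b_{j1}$. The product $(u_1-u_j)(v_1-v_j)$ equals $b_{1j}b_{j1}$ when $b_{11}=0$, and equals $a_{1j}a_{j1}$ when $a_{11}=0$. Taking the pole of the $(1,1)$ entry in (\ref{IK}) and (\ref{W}), we get
\begin{equation}\label{rec}
\begin{aligned}
b_{11}=0:&\qquad Z_n=\Pi_aZ_{n-1},&W_n&=a_{11}\Pi_aW_{n-1},\\
a_{11}=0:&\qquad Z_n=\Pi_bZ_{n-1},&W_n&=\theta b_{11}\Pi_bW_{n-1},
\end{aligned}
\end{equation}
where $u_1$ and $v_1$ are omitted from $Z_{n-1}$ and $W_{n-1}$.

The half-turn state sum obeys the product of these relations. Indeed, the upper left entry is either $1$ or a zero of type $b$. If $b_{11}=0$ it must be $1$. The outer rows and columns are then fixed, their zeros are of type $a$, and deleting them does not change $h$. The upper right entry is either $1$ or a zero of type $a$. If $a_{11}=0$ it must be $1$, the outer zeros are of type $b$, and deleting the outer lines lowers $h$ by one. Hence
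\begin{equation}\label{recHT}
\begin{aligned}
b_{11}=0:&\qquad Z^{HT}_{2n}=a_{11}\Pi_a^2\,Z^{HT}_{2n-2},\\
a_{11}=0:&\qquad Z^{HT}_{2n}=\theta b_{11}\Pi_b^2\,Z^{HT}_{2n-2}.
\end{aligned}
\end{equation}

Both $Z^{HT}_{2n}$ and $Z_nW_n$ have degree at most $2n-1$ in $u_1$. By induction and the symmetry in $v_1,\dots,v_n$, they agree at the $2n$ points $u_1=-v_j$ and $u_1=-q^{-2}v_j$. Therefore, \emph{for every twist},
\begin{equation}\label{even}
Z^{HT}_{2n}=Z_nW_n .
\end{equation}
As an illustration take $n=2$ and $a=1$, $b=s$, $c^2=x$ in all cells. The ten matrices of order four give
\[
H_4=(1+s^2)\bigl(1+\theta s(1+s^2+x)+\theta^2s^4\bigr).
\]

\begin{center}{\bf 3. Matrices of odd order}
\end{center}

Let $Z_{n+1}$ and $W_{n+1}$ depend on $u_0,\dots,u_n$ and $v_0,\dots,v_n$, and let $Z_n$ and $W_n$ depend on the same variables without $u_0,v_0$. We shall prove that
\begin{align}
Z_{n+1}W_n&=Z^+_{2n+1}+(\theta a_{00}+b_{00})\,Z^-_{2n+1},\label{odd1}\\
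Z_nW_{n+1}&=(a_{00}+\theta b_{00})\,Z^+_{2n+1}+\theta c_{00}^2\,Z^-_{2n+1}.\label{odd2}
\end{align}
For $\theta=1$ these relations are a form of the result of~\cite{RS}.

The case $n=0$ is clear. For $n=1$ the three matrices of order three give
\[
Z_3^+=a_{11}a_{10}a_{01}+\theta b_{11}b_{10}b_{01},\qquad Z_3^-=a_{11}b_{11}.
\]
Since $W_1=a_{11}+\theta b_{11}$ and
\[
Z_2=a_{10}a_{01}+b_{11}b_{00}=a_{11}a_{00}+b_{10}b_{01},
\]
relation (\ref{odd1}) holds for $n=1$.

Let $n\ge1$ and assume both relations for $n-1$. Denote by $D_1$ and $D_2$ the differences between the two sides of (\ref{odd1}) and (\ref{odd2}). The corner argument gives (\ref{recHT}) for $Z^\pm_{2n+1}$, with the extra factor $a_{10}a_{01}$ in the first line and $b_{10}b_{01}$ in the second. By (\ref{rec}) the left-hand sides of (\ref{odd1}) and (\ref{odd2}) reduce with the same factors. By symmetry, $D_1$ and $D_2$ therefore vanish whenever some $a_{ij}$ or $b_{ij}$ with $i,j\ge1$ vanishes. Their degree in each $u_i$ and $v_j$ with $i,j\ge1$ is at most $2n$, so
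\[
D_k=E_k(u_0,v_0)\prod_{i,j=1}^na_{ij}b_{ij},\qquad k=1,2 .
\]
The sums $Z^+_{2n+1}$ and $Z^-_{2n+1}$ are homogeneous of degrees $2n^2+n$ and $2n^2+n-1$. Hence $E_1$ and $E_2$ are homogeneous of degrees $n$ and $n+1$.

Next we show that $E_k$ has degree at most one in $v_0$. Up to a nonzero constant, $E_k$ is the coefficient of $(u_1\cdots u_n)^{2n}$ in $D_k$. A row of a matrix has the maximal degree in its parameter only if it contains no $-1$, and the leading coefficient is then free of the column parameters. So the leading coefficient in $u_1,\dots,u_n$ is independent of $v_0$ for $Z^\pm_{2n+1}$. For $Z_{n+1}$ it involves $v_0$ only through one cell, the one in the row of $u_0$.

For $W_{n+1}$ we expand (\ref{W}) by rows into Cauchy determinants:
\[
W_{n+1}=\sum_{I\subset\{0,\dots,n\}}\theta^{|I|}\,k_I(u)
\prod_{i\in I}\prod_jb_{ij}\,\prod_{i\notin I}\prod_ja_{ij}.
\]
Here $k_I$ is a ratio of two Vandermonde products in constant multiples of the $u_i$. It has a finite limit when $u_1,\dots,u_n$ are multiplied by a common factor tending to infinity. So the leading coefficient again involves $v_0$ only through $a_{00}$ or $b_{00}$, to the first power. This proves the claim. Exchanging rows and columns, we see that $E_k$ also has degree at most one in $u_0$.

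It follows that $E_2=0$ for $n\ge2$, while $E_1=0$ for $n=1$ was checked above. Finally, apply (\ref{rec}) to the pair $u_0,v_0$. If $b_{00}=0$, then $c_{00}^2=a_{00}^2$ and $D_2=a_{00}D_1$. If $a_{00}=0$, then $c_{00}^2=b_{00}^2$ and $D_2=\theta b_{00}D_1$. Thus, when one of $E_1,E_2$ is zero, the other is divisible by $a_{00}b_{00}$. This product has degree two in $v_0$, so both are zero. Relations (\ref{odd1}) and (\ref{odd2}) are proved.

\begin{center}{\bf 4. Homogeneous limit and the refined enumeration}
\end{center}

We now pass to the variables of (\ref{Hdef}), using the generating function method of~\cite{BDZ}. Choose $q$ so that
\[
x=(1-qs)(1-q^{-1}s),
\]
and put
\[
\alpha=1-\frac{s^2(y-1)(z-1)}{x},\qquad \beta=1-\frac{(y-1)(z-1)}{xyz}.
\]
For a row with parameter $y$ and a column with parameter $z$ take the weights
\begin{equation}\label{yz}
a=\alpha,\qquad b=syz\beta,\qquad c^2=a^2+b^2-(q+q^{-1})ab .
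\end{equation}
With $f(y)=1-qsy$ and $g(y)=1-q^{-1}sy$, one checks that
\[
a-qb=\frac{f(y)f(z)}{f(1)},\qquad a-q^{-1}b=\frac{g(y)g(z)}{g(1)}.
\]
So $a$ and $b$ are the weights (\ref{weights}) multiplied by $g(y)f(z)$, at the point
\[
u=\frac{f(y)}{(1-q^2)f(1)g(y)},\qquad v=\frac{g(z)}{(1-q^{-2})g(1)f(z)} .
\]
Define $W_n$ by the first expression in (\ref{W}). If $a,b$ are multiplied by $r$ and $c^2$ by $r^2$ along the lines with a given parameter, then both sides of each of (\ref{Wq}), (\ref{even}), (\ref{odd1}), (\ref{odd2}) gain the same power of $r$. These identities therefore hold for the weights (\ref{yz}).

Give the rows and columns with index $1$ the parameters $y$ and $z$, and all other lines the parameter $1$. Away from the corners $a=1$, and $b$ equals $sy$, $sz$ or $s$. In the interior $c^2=x$. Hence the weight of a matrix is its monomial in $A_n(y,z)$ or $H_N(y,z)$, apart from a factor for the corners.

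For an unrestricted matrix this factor is $\beta$, unless the upper left entry is $1$. For a half-turn symmetric matrix it is $\alpha$ if the upper left entry is $1$, it is $\beta$ if the upper right entry is $1$, and it is $\alpha\beta$ otherwise. The first two cases contribute $H_{N-2}$ and $\theta s^{2N-3}(yz)^{N-1}H_{N-2}$ to $H_N(y,z)$. (See~\cite{Beh} for this treatment of adjacent boundaries in the unrestricted case.) With the abbreviation
\[
K_j=\alpha(1-\beta)+\theta s^{2j-1}(yz)^j\beta(1-\alpha),
\]
the state sums become
\begin{equation}\label{hats}
\begin{aligned}
\widehat A_n&=\beta A_n(y,z)+(1-\beta)A_{n-1},\\
\widehat H_N&=\alpha\beta H_N(y,z)+K_{N-1}H_{N-2}.
\end{aligned}
\end{equation}
The second line also defines $\widehat H^\pm_N$ in terms of $H^\pm_N$ and $H^\pm_{N-2}$.

It remains to compute $W_n$. Put $\sigma=1-1/y$ and $\tau=1-1/z$. Rescaling rows and columns does not affect the ratio of determinants in (\ref{W}), and
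\[
\frac{syz}{b}=\sum_{k\ge0}\Bigl(\frac{\sigma\tau}{x}\Bigr)^k,\qquad
\frac{syz}{a}=\sum_{k\ge0}\frac{s^{2k+1}}{x^k}\,\phi_k(\sigma)\phi_k(\tau),
\]
where $\phi_k(\sigma)=\sigma^k(1-\sigma)^{-k-1}$. In both determinants we replace the rows and the columns by divided differences at the nodes $0,\dots,0,\sigma$ and $0,\dots,0,\tau$, numbering them from $0$ to $n-1$. For $i\le n-2$ the $i$th divided difference $L_i$ of a power series is its $i$th coefficient. The last one is given by $L_{n-1}\sum f_j\sigma^j=\sum_{j\ge n-1}f_j\sigma^{j-n+1}$.

Since $\sum_k\phi_k\zeta^k=(1-\sigma(1+\zeta))^{-1}$, we have
\[
\sum_k\zeta^kL_{n-1}\phi_k=\frac{y(1+\zeta)^{n-1}}{1+\zeta-y\zeta}
=\sum_{l\ge0}y^{l+1}\zeta^l(1+\zeta)^{n-2-l}.
\]
Thus $L_i\phi_k=e_{ik}(y)$ for $0\le i,k\le n-1$, where
\begin{equation}\label{e}
e_{ik}(y)=\binom ik\quad(i\le n-2),\qquad
e_{n-1,k}(y)=\sum_{l=0}^k\binom{n-2-l}{k-l}y^{l+1},
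\end{equation}
and $\binom{-1}0=1$. Note that $e_{n-1,k}(1)=\binom{n-1}k$. For $k\ge n-1$ we have $L_{n-1}\phi_k=y^n(y-1)^{k-n+1}$, while $L_i\phi_k=0$ for $i\le n-2$. Define $C_0=1$ and
\begin{equation}\label{C}
C_n(y,z)=\det_{0\le i,j\le n-1}\Bigl(\delta_{ij}
+\theta\sum_{k=0}^{n-1}e_{ik}(y)\,e_{jk}(z)\,s^{2k+1}x^{j-k}\Bigr).
\end{equation}

Multiply column $j$ of both matrices by $x^j$. The matrix in the denominator becomes $\mathrm{diag}(1,\dots,1,1/\beta)$. The matrix in the numerator becomes that of (\ref{C}), except that its last diagonal entry is increased by
\[
(\beta^{-1}-1)+\theta s^{2n-1}(yz)^n(\alpha^{-1}-1).
\]
The second term is the geometric series over $k\ge n$. The cofactor of this entry is $C_{n-1}$, and $\prod a_{ij}=\alpha$. Hence $W_n$ becomes
\begin{equation}\label{Chat}
\widehat C_n=\alpha\beta\,C_n(y,z)+K_nC_{n-1}.
\end{equation}
By (\ref{Wq}), the same determinant also gives $\widehat A_n$:
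\begin{equation}\label{Ahat}
\widehat A_n=\frac{\widehat C_n\big|_{\theta=-q}}{(1-qs)^{n-2}(1-qsy)(1-qsz)} .
\end{equation}

We insert these values into (\ref{even}) and solve the linear system (\ref{odd1}), (\ref{odd2}), in which $a_{00}=1$, $b_{00}=s$ and $c_{00}^2=x$. This gives the main result. \emph{For every $n\ge1$,}
\begin{align}
\widehat H_{2n}&=\widehat A_n\widehat C_n,\label{Main1}\\
\widehat H^+_{2n+1}&=\frac{(\theta+s)\,\widehat A_n\widehat C_{n+1}-\theta x\,\widehat A_{n+1}\widehat C_n}{(1+\theta s)(\theta+s)-\theta x},\label{Main2}\\
\widehat H^-_{2n+1}&=\frac{(1+\theta s)\,\widehat A_{n+1}\widehat C_n-\widehat A_n\widehat C_{n+1}}{(1+\theta s)(\theta+s)-\theta x}.\label{Main3}
\end{align}
If $y=1$ or $z=1$, then $\alpha=\beta=1$ and all the hats can be dropped. In particular these formulas give the term $H_{N-2}$ in (\ref{hats}), so they express $H_N(y,z)$ through the determinants (\ref{C}). The refined enumeration of~\cite{Str} is the case $s=x=\theta=z=1$ of (\ref{Main1}).

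\begin{center}{\bf 5. Application to the conjectures of Robbins}
\end{center}

Consider the shifted plane partitions with weakly decreasing rows, strictly decreasing columns and positive parts at most $n$, in which the first part of each row equals the length of that row. They encode the cyclically symmetric plane partitions in the $n\times n\times n$ box~\cite[Section 2]{Rob}. A part is \emph{special} if it is smaller than its position in its row. Let $r$ be the number of rows, $m'$ the number of special parts, $p$ the number of other parts, and $\rho'$ the number of parts equal to $n$. Then
\begin{equation}\label{CSPP}
C_n(y,1)=\sum\theta^{r}s^{2p-r}x^{m'}y^{\rho'} .
\end{equation}

The proof is the usual one. Take a row with first part $i+1$, length $j+1$ and exactly $k+1$ non-special parts. Its first $k+1$ parts are at least $k+1$, and its remaining parts are at most $k+1$. The former can be chosen in $e_{ik}(y)$ ways, counted with weight $y$ for each part $n$, and the latter in $\binom jk$ ways. Draw the row as a path from $(0,i+1)$ to $(j,1)$ with steps to the right and down, the heights of the horizontal steps being the parts after the first. Column strictness means that the paths do not meet. Expanding (\ref{C}) into principal minors and applying the Lindstr\"om-Gessel-Viennot lemma gives (\ref{CSPP}).

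Together with (\ref{Main1}), this shows that \emph{the statistics $(\nu,\mu,h,\rho)$ on half-turn symmetric matrices of order $2n$ have the same distribution as
\[
(2\nu+2p-r,\ m+m',\ r,\ \rho+\rho')
\]
on pairs consisting of an alternating sign matrix of order $n$ and a cyclically symmetric plane partition in the $n\times n\times n$ box.}

Now put $s=\theta=1$. Robbins~\cite{Rob} uses determinants which we denote by $\mathcal Z_n(x,y,\varepsilon)$, $\varepsilon=0,1$. His $\mathcal Z_n(x,y,0)$ is, entry by entry, our $C_n(y,1)$. His $\mathcal Z_{n-1}(x,y,1)$ counts the descending plane partitions with parts at most $n$ by special parts and parts equal to $n$. It equals $A_n(y,1)$ by the main theorem of~\cite{BDZ}. So (\ref{Main1}) gives
\begin{equation}\label{Rob1}
H_{2n}(y,1)=\mathcal Z_n(x,y,0)\,\mathcal Z_{n-1}(x,y,1),
\end{equation}
which is Conjecture 3.3 of~\cite{Rob}.

For odd order Robbins gives weight $x$ also to a central $-1$, so his polynomial is $\mathcal H_{2n+1}=H^+_{2n+1}+xH^-_{2n+1}$. By (\ref{Main2}) and (\ref{Main3}),
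\begin{equation}\label{oddx}
(4-x)\,\mathcal H_{2n+1}=(2-x)A_nC_{n+1}+xA_{n+1}C_n .
\end{equation}
Mills, Robbins and Rumsey~\cite{MRR} (see also~\cite[Theorem 2.1]{Rob}) proved that
\[
\mathcal Z_{2k}(x,1,\varepsilon)=T_k^\varepsilon R_k^\varepsilon,\qquad
\mathcal Z_{2k+1}(x,1,\varepsilon)=2T_{k+1}^\varepsilon R_k^\varepsilon,
\]
where $T_k^\varepsilon=T_k(x,\varepsilon)$ and $R_k^\varepsilon=R_k(x,\varepsilon)$ are the polynomials defined in~\cite[Section 2]{Rob}. Substituting into (\ref{oddx}), we obtain for $k\ge1$
\begin{equation}\label{Rob2}
\mathcal H_{4k+1}=R_k^0\,T_k^1\,S_{4k+1},\qquad
\mathcal H_{4k-1}=R_{k-1}^1\,T_k^0\,S_{4k-1},
\end{equation}
with
\begin{align*}
S_{4k+1}&=\frac{4(2-x)R_{k-1}^1T_{k+1}^0+xR_k^1T_k^0}{4-x},\\
S_{4k-1}&=\frac{(2-x)T_{k-1}^1R_k^0+4xT_k^1R_{k-1}^0}{4-x}.
\end{align*}
The factors $R$ and $T$ divide polynomials with nonnegative coefficients, so they do not vanish at $x=4$. Hence the $S_N$ are polynomials. This proves Conjecture 3.4 of~\cite{Rob} and determines its unknown factors. For example, $S_5=2+3x$ and $S_7=8+26x+7x^2+x^3$, in agreement with Robbins's table.

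\begin{center}{\bf 6. Application to the height at the center}
\end{center}

Fix $s,x>0$ and choose a half-turn symmetric matrix of order $2n$ with probability proportional to $s^\nu x^\mu$. By (\ref{Main1}),
\begin{equation}\label{law}
\E\,\theta^h=\frac{C_n}{C_n|_{\theta=1}} .
\end{equation}
Here $C_n=\det(I+\theta B)$, where $B$ is the product of a positive definite matrix and a positive diagonal one. Its eigenvalues are positive, so \emph{$h$ is distributed as a sum of $n$ independent Bernoulli variables}. In particular, $h$ satisfies the central limit theorem whenever its variance tends to infinity. For the uniform measure $B$ is the Pascal matrix $\binom{i+j}i$. An asymptotic expansion of its characteristic polynomial was proposed by Mitra~\cite{Mit}.

The behavior of $h$ depends on $\Delta=(1+s^2-x)/(2s)$. Write $s=b/a$ in the standard way:
\[
\begin{array}{llll}
|\Delta|<1:&a=\sin(\gamma-t),&b=\sin(\gamma+t),&\Delta=-\cos2\gamma,\\
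\Delta=-1:&a=1-t,&b=1+t,&\gamma=1,\\
\Delta<-1:&a=\sinh(\gamma-t),&b=\sinh(\gamma+t),&\Delta=-\cosh2\gamma,\\
\Delta=1:&a=t+1,&b=t-1,&\\
\Delta>1:&a=\sinh(t+\gamma),&b=\sinh(t-\gamma),&\Delta=\cosh2\gamma.
\end{array}
\]
In the first three lines $|t|<\gamma$, with $\gamma<\pi/2$ in the first, and we put $\kappa=\frac12(1+t/\gamma)$. In the last two lines we assume $s<1$. This is no loss, since a reflection of the matrix replaces $(s,x,h)$ by $(1/s,x/s^2,n-h)$. We shall prove the following statements as $n\to\infty$.

\begin{enumerate}
\item[(i)] \emph{If $|\Delta|<1$, then}
\begin{equation}\label{var}
\E h=\kappa n+O(1),\qquad \Var h=\frac{\log n}{2\pi\arccos\Delta}+O(1).
\end{equation}
\item[(ii)] \emph{If $\Delta=-1$, then $\E h=\kappa n$ and $\Var h\sim(\log n)/(2\pi^2)$. If $\Delta=1$, then $\Var h\to\infty$. Hence $h$ is asymptotically normal for all $|\Delta|\le1$.}
\item[(iii)] \emph{If $\Delta<-1$, the total variation distance between the law of $h$ and the law on $\mathbb Z$ proportional to $\exp(-2\gamma(k-\kappa n)^2)$ tends to zero.}
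\item[(iv)] \emph{If $\Delta>1$, then $h$ converges in law to a sum of independent Bernoulli variables with means $1/(1+e^{2\gamma\xi})$, $\xi=1,3,5,\dots$}
\end{enumerate}

The limit shape of uniform alternating sign matrices is due to Bufetov and Obukhov~\cite{BO}. Convergence of the six-vertex height function to the Gaussian free field has been proved, in various ranges of $\Delta$, in the plane~\cite{DKLM,OAI} and for piecewise constant boundary values~\cite{ADHLM}. Those results do not cover the domain wall boundary. For $s=1$ the coefficient in (\ref{var}) is twice the one given by the planar field, as one expects at a center of symmetry.

We start from a Hankel form of (\ref{law}), following Zinn-Justin~\cite{ZJ} and Bleher and Liechty~\cite{BL}, who treated the half-turn partition function for $\theta=1$. For $|\Delta|\ne1$ the weights $a(t_i-t_j')$ and $b(t_i-t_j')$ are of the form (\ref{weights}) up to row and column factors. In the homogeneous limit (\ref{W}) shows that $C_n$ equals
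\[
\det_{0\le i,j\le n-1}\Bigl(\partial_t^{\,i+j}\Bigl(\frac1b+\frac\theta a\Bigr)\Bigr)
\]
up to a factor independent of $\theta$. The cases $|\Delta|=1$ follow by continuity of the ratio (\ref{law}). In the five cases above, $1/b+\theta/a$ equals, respectively,
\begin{gather*}
\int_{\mathbb R}e^{t\xi}\,\frac{e^{-(\pi/2-\gamma)\xi}+\theta e^{(\pi/2-\gamma)\xi}}{2\cosh(\pi\xi/2)}\,d\xi,\qquad
\int_{\mathbb R}e^{t\xi-|\xi|}\,\theta^{[\xi>0]}\,d\xi,\\
2\sum_{\xi\ \mathrm{odd}}e^{t\xi-\gamma|\xi|}\,\theta^{[\xi>0]},\qquad
\int_0^\infty e^{-t\xi}(e^{\xi}+\theta e^{-\xi})\,d\xi,\\
2\sum_{\xi>0\ \mathrm{odd}}e^{-t\xi}(e^{\gamma\xi}+\theta e^{-\gamma\xi}).
\end{gather*}
Write each integrand or summand as $w(\xi)\bigl(1-p(\xi)+\theta p(\xi)\bigr)$. Heine's formula for Hankel determinants then gives the following description. \emph{Choose points $\xi_1,\dots,\xi_n$ with density proportional to $\prod_{i<j}(\xi_i-\xi_j)^2\prod_iw(\xi_i)$, and mark them independently with probabilities $p(\xi_i)$. The number of marked points has the law of $h$.}

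Put $S(F)=\sum_iF(\xi_i)$. Then
\begin{equation}\label{total}
\E h=\E S(p),\qquad \Var h=\Var S(p)+\E S\bigl(p(1-p)\bigr).
\end{equation}
Let $P$ be the orthogonal projection onto the span of $\xi^j\sqrt w$, $j<n$. The points form the determinantal process with kernel $P$, so for bounded real $F$ and $G$
\begin{equation}\label{dpp}
\E S(F)=\tr PF,\qquad \Cov(S(F),S(G))=\tr PF(1-P)GP .
\end{equation}
Since $w$ decays exponentially, the polynomials are dense in $L^2(w)$, and $P$ increases strongly to the identity.

For $\Delta=1$ this gives $\Var h\ge\tr P\,p(1-p)\to\infty$, because multiplication by $p(1-p)$ on $L^2(0,\infty)$ has infinite trace. In the two discrete cases it shows that each fixed site is occupied with probability tending to one. For $\Delta>1$ we have $p(\xi)=1/(1+e^{2\gamma\xi})$, which is summable, and (iv) follows.

For $\Delta<-1$, $h$ is the number of positive points. Let $f_k$ be the probability that $h=k$, and $f_k^\pm$ the probability that, in addition, the site $\pm1$ is occupied. Then $\sum_k(f_k-f_k^\pm)\to0$. The shift by $2$ maps the configurations counted by $f_k^-$ bijectively onto those counted by $f^+_{k+1}$. It preserves the Vandermonde factor and multiplies $\prod w(\xi_i)$ by $e^{2tn+2\gamma(n-2k-1)}$. Hence
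\[
f^+_{k+1}/g_{k+1}=f^-_k/g_k,\qquad g_k=e^{-2\gamma(k-\kappa n)^2}.
\]
In particular $f^+_{k+1}\le g_{k+1}/g_k$ and $f^-_k\le g_k/g_{k+1}$, so $h-\kappa n$ is tight. For bounded $k-\kappa n$ we get $f_{k+1}/g_{k+1}-f_k/g_k\to0$. This proves (iii).

\begin{center}{\bf 7. The logarithmic variance}
\end{center}

It remains to consider $-1\le\Delta<1$. Put $\varphi=\pi\kappa$, so that $0<\varphi<\pi$, and replace $\xi$ by $\pi\xi/\gamma$. Up to a constant factor in $w$, we get
\[
w=e^{(2\varphi-\pi)\xi}\,\frac{\cosh\omega\xi}{\cosh(\pi+\omega)\xi},\qquad
p=\frac{1+\tanh\omega\xi}2,\qquad \omega=\frac{\pi(\pi-2\gamma)}{2\gamma}.
\]
For $\Delta=-1$ one takes the limit $\omega\to\infty$ in $w$ and $p$. Thus $w$ is proportional to $w_0g$, where
\[
w_0=\frac{\sin\varphi\;e^{(2\varphi-\pi)\xi}}{\cosh\pi\xi},\qquad
g=1+\frac{\cosh(\pi-\omega)\xi}{\cosh(\pi+\omega)\xi},
\]
and $g=1+e^{-2\pi|\xi|}$ for $\Delta=-1$.

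Let $\mathcal F$ be the class of real Lipschitz functions $F$ such that $F$ and $F'$ decay exponentially at $\pm\infty$. We have $\sqrt g-1\in\mathcal F$. We shall show that for every fixed $F\in\mathcal F$
\begin{gather}
\Var S(F)=O(1),\qquad \E S(F)=\frac{\log n}\pi\int F+O(1),\label{L1}\\
\sqrt{\Var S(\tanh\pi\xi)}=\frac{\sqrt{2\log n}}{\pi}+O(1).\label{L2}
\end{gather}
The Vandermonde factor is invariant under a common translation of the points. With $V=-\log w$, integration by parts therefore gives
\begin{equation}\label{Ward}
\E S(V')=0,\qquad \Cov(S(F),S(V'))=\E S(F')
\end{equation}
for bounded Lipschitz $F$. The same identities hold for the weight $w_0$.

We first prove (\ref{L1}) and (\ref{L2}) for $w_0$, marking the corresponding quantities by the index $0$. The orthonormal polynomials $m_j$ of $w_0$ are the Meixner-Pollaczek polynomials with parameter $\frac12$~\cite[Section 9.7]{KLS}. They satisfy
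\begin{equation}\label{MP}
\sum_jm_j(\xi)\zeta^j=(1-e^{i\varphi}\zeta)^{-1/2+i\xi}(1-e^{-i\varphi}\zeta)^{-1/2-i\xi},
\end{equation}
and the off-diagonal coefficients of their three-term recurrence are $r_j=j/(2\sin\varphi)$. Put $\psi_j=m_j\sqrt{w_0}$ and $F_{jk}=\int F\psi_j\psi_k$.

By (\ref{MP}), $m_j(i/2)=e^{ij\varphi}$. Let $Q_j=\int m_jw_0\,(\xi-i/2)^{-1}d\xi$. Integrating the Christoffel-Darboux formula against $w_0$ gives
\[
e^{-i(j+1)\varphi}Q_{j+1}-e^{-ij\varphi}Q_j=e^{-i(2j+1)\varphi}/r_{j+1}.
\]
Bessel's inequality gives $Q_j\to0$. Summing from $j$ to infinity by parts, we find $Q_j=O(1/(j+1))$. By orthogonality $\int\psi_j^2(\xi-i/2)^{-1}d\xi=e^{ij\varphi}Q_j$, and the imaginary part yields
\begin{equation}\label{res}
\int\frac{\psi_j^2}{1+\xi^2}\,d\xi=O\Bigl(\frac1{j+1}\Bigr).
\end{equation}

A function $F\in\mathcal F$ is Lipschitz in the chordal metric of $\mathbb R\cup\{\infty\}$, that is,
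\[
\Bigl(\frac{F(\xi)-F(\eta)}{\xi-\eta}\Bigr)^2\le\frac{\mathrm{const}}{(1+\xi^2)(1+\eta^2)} .
\]
By (\ref{dpp}) and the Christoffel-Darboux formula, $\Var_0S(F)$ equals
\[
\frac{r_n^2}2\iint\Bigl(\frac{F(\xi)-F(\eta)}{\xi-\eta}\Bigr)^2
\bigl(\psi_n(\xi)\psi_{n-1}(\eta)-\psi_{n-1}(\xi)\psi_n(\eta)\bigr)^2d\xi\,d\eta ,
\]
which is $O(1)$ by (\ref{res}).

Next let $U=-(\log w_0)'=\pi\tanh\pi\xi-(2\varphi-\pi)$. Differentiating (\ref{MP}) gives $m_k'=\sum_{l=1}^k(2\sin l\varphi/l)\,m_{k-l}$. Hence for $j<k$
\[
U_{jk}=\int(m_jm_k)'w_0=\frac{2\sin(k-j)\varphi}{k-j}.
\]
(This link between Toeplitz matrices and the polynomials $m_j$ goes back to Rosenblum~\cite{Ros}.) Consequently
\begin{equation}\label{VarU}
\Var_0S(U)=\sum_{l\ge1}\min(l,n)\,\frac{4\sin^2l\varphi}{l^2}=2\log n+O(1),
\end{equation}
which gives (\ref{L2}) for $w_0$.

For $G\in\mathcal F$ we claim that
\begin{equation}\label{cov}
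\Cov_0(S(G),S(U))=\sum_{j<n\le k}G_{jk}U_{jk}=O(1).
\end{equation}
Over the pairs with $j<n/2$ or $k\ge2n$, the sum of $U_{jk}^2$ is bounded. So is the sum of $G_{jk}^2$, which is at most $\Var_0S(G)$, and the Cauchy-Schwarz inequality applies. The remaining pairs contribute $\tr J_1GJ_2UJ_1$, where $J_1$ and $J_2$ project onto the $\psi_j$ with $n/2\le j<n$ and $n\le j<2n$. With $\|\cdot\|_2$ the Hilbert-Schmidt norm, this trace is bounded by
\[
\|U\|_\infty\bigl\||G|^{1/2}J_1\bigr\|_2\bigl\||G|^{1/2}J_2\bigr\|_2
\le\|U\|_\infty\sum_{n/2\le j<2n}\int|G|\psi_j^2 ,
\]
which is $O(1)$ by (\ref{res}). This proves (\ref{cov}).

Since $\int U'=2\pi$, every $F\in\mathcal F$ can be written as $F=\frac1{2\pi}(\int F)\,U'+G'$ with $G\in\mathcal F$. Now (\ref{Ward}), (\ref{VarU}) and (\ref{cov}) give the second formula of (\ref{L1}) for $w_0$.

We pass from $w_0$ to $w$. The range of $P$ is $\sqrt g$ times the range of $P_0$, so
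\[
P=\sqrt g\,P_0(P_0gP_0)^{-1}P_0\sqrt g ,
\]
the inverse being taken on the range of $P_0$. Put $D=P-P_0$. The two projections have equal rank and $1\le g\le2$. Hence
\[
\|D\|_2^2=2\|(1-P_0)P\|_2^2\le4\,\|(1-P_0)\sqrt g\,P_0\|_2^2=4\Var_0S(\sqrt g-1)=O(1).
\]
For bounded $F$ we have $\Var S(F)=\frac12\|[P,F]\|_2^2$. So the standard deviation of $S(F)$ changes by $O(1)$ when $w_0$ is replaced by $w$. Moreover
\[
P_0DP_0=-P_0D^2P_0,\qquad (1-P_0)D(1-P_0)=(1-P_0)D^2(1-P_0),
\]
and therefore
\[
|\tr DF|\le\|F\|_\infty\|D\|_2^2+2\|D\|_2\sqrt{\Var_0S(F)} .
\]
This is $O(1)$ for $F\in\mathcal F$, and the proof of (\ref{L1}) and (\ref{L2}) is complete.

Let $|\Delta|<1$. The function $G=p-\kappa-V'/(2\pi)$ is odd, and $G$, $G'$ and $V''$ belong to $\mathcal F$. By (\ref{Ward}) and (\ref{L1}),
\[
\E h=\kappa n+\E S(G)=\kappa n+O(1).
\]
Since $\int V''=2\pi$ and $\int G'=0$, the same formulas give
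\[
\Var S(p)=\frac{\E S(V'')}{4\pi^2}+\frac{\E S(G')}{\pi}+\Var S(G)=\frac{\log n}{2\pi^2}+O(1).
\]
Also $\int p(1-p)=1/(2\omega)$. By (\ref{total}), the coefficient of $\log n$ in $\Var h$ is
\[
\frac1{2\pi^2}+\frac1{2\pi\omega}=\frac1{2\pi(\pi-2\gamma)}=\frac1{2\pi\arccos\Delta}.
\]
This proves (i).

Let $\Delta=-1$. Now $p=\kappa+V'/(2\pi)$ is the indicator of $\xi>0$, so $\E h=\kappa n$ and $\Var h=\Var S(p)$. For $\epsilon>0$ put $p_\epsilon=\frac12(1+\tanh(\xi/\epsilon))$. It differs from $\frac12(1+\tanh\pi\xi)$ by an element of $\mathcal F$, so $\Var S(p_\epsilon)\sim(\log n)/(2\pi^2)$ by (\ref{L1}) and (\ref{L2}). On the other hand, by (\ref{dpp}) and (\ref{L1}),
\[
\Var S(p-p_\epsilon)\le\E S\bigl((p-p_\epsilon)^2\bigr)\le\E S\bigl(e^{-4|\xi|/\epsilon}\bigr)=\frac{\epsilon\log n}{2\pi}+O_\epsilon(1).
\]
Letting $n\to\infty$ and then $\epsilon\to0$ completes the proof of (ii).

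Finally, \emph{for $|\Delta|<1$ the central limit theorem holds also for order $2n+1$}, with the same centering $\kappa n$ and the same scale $d_n=(\log n/(2\pi\arccos\Delta))^{1/2}$. To see this, put $\theta=e^{i\eta/d_n}$ with $\eta$ real, and let
\[
\chi_\pm(\eta)=\frac{\theta^{-\kappa n}H^\pm_{2n+1}}{(H^+_{2n+1}+H^-_{2n+1})|_{\theta=1}},\qquad
\epsilon_\pm=\chi_\pm(\eta)-\chi_\pm(0)e^{-\eta^2/2}.
\]
Divide the homogeneous forms of (\ref{odd1}) and (\ref{odd2}) by their values at $\theta=1$, and apply the theorem for the orders $2n$ and $2n+2$. We get
\[
\epsilon_++(1+s)\epsilon_-\to0,\qquad (1+s)\epsilon_++x\epsilon_-\to0 .
\]
The determinant of this system is $-2s(1+\Delta)\ne0$. Hence $\epsilon_\pm\to0$, and $\chi_++\chi_-\to e^{-\eta^2/2}$, as required.

We have not determined the limit law for odd order when $|\Delta|\ge1$, nor the rate of growth of the variance when $\Delta=1$. A bijection realizing the equidistribution of Section 5 also remains to be found.

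\end{document}
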